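\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An Index Theorem in Relative K-Theory for First-Order Systems in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skiba, Strzelecki and Waterstraat expressed the index bundle of a family of first-order systems in $\R^d$ with exponential dichotomies by its stable and unstable bundles. We prove such a formula for well-posed and ill-posed equations in arbitrary Banach spaces, assuming only that the index bundle exists. The coefficients may be unbounded operators, unbounded in time, and merely strongly continuous in the parameter. If they are bounded in time, we characterise the existence of the index bundle by exponential dichotomies. Our formula uses the stable and unstable spaces at large times. It holds at time $0$ under a unique continuation property, and always after adding finitely many scalar equations. Without either, it can fail at time $0$ by any prescribed $K$-theory class.
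\end{abstract}

\section{Introduction}
A branch of homoclinic solutions of an evolution equation can only bifurcate at parameters $\lambda$ for which the linearisation
\begin{equation}\label{L}
L_\lambda u=\dot u-A_\lambda(\cdot)u
\end{equation}
is not invertible on the real line. Let $\lambda$ range over a compact space $\Lambda$, and let the operators be Fredholm, and invertible over a closed subset $\Lambda_0$. Then the Atiyah--J\"anich index bundle $\ind(L)\in\KO(\Lambda,\Lambda_0)$ is an obstruction to invertibility on all of $\Lambda$. One would like to compute it from the stable and unstable spaces $E^s_\lambda(t)$ and $E^u_\lambda(t)$, which consist of the values at $t$ of solutions that decay in forward and backward time, respectively.

For asymptotically hyperbolic systems in $\R^d$, this was done by Pejsachowicz \cite{Pej} over the circle and by Hu and Portaluri \cite{HP} over an interval. Skiba, Strzelecki and Waterstraat \cite{SSW} treated general connected $\Lambda$. They assume that the matrix functions $A_\lambda$ are bounded and uniformly continuous, that there are exponential dichotomies on both half-lines, and that there is one on $\R$ for $\lambda\in\Lambda_0\ne\emptyset$. Their main theorem is
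\begin{equation}\label{SSW}
\ind(L)=[E^u(0)\oplus E^s(0),\Theta(\R^d),\cL^0]\in\KO(\Lambda,\Lambda_0),\qquad \cL^0(x,y)=x-y,
\end{equation}
where $\Theta(V)=\Lambda\times V$. This leaves out partial and delay differential equations, as well as coefficients that are unbounded in time. Moreover, their index bundle needs $L$ to be norm continuous, which already fails when the parameter is the frequency of a periodic coefficient.

The best statement one could hope for is that $\ind(L)=\ind(\cL^0)$ in every Banach space, whenever the left-hand side exists. We show that this is false as it stands, and that it becomes true after either of two modifications.
\begin{itemize}
\item Whenever $\ind(L)$ exists, it equals $\ind(\cL^\tau)$ for all large $\tau$, where $\cL^\tau$ compares $E^u(-\tau)$ with $E^s(\tau)$. One can take $\tau=0$ under a unique continuation property. This property is automatic for ordinary differential equations, and it can always be achieved by adding finitely many scalar equations (Theorem \ref{main}).
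\item For coefficients that are bounded in time, $\ind(L)$ exists if and only if there are exponential dichotomies near $\pm\infty$, uniformly in $\lambda$, and $\ind(\cL^\tau)$ exists (Theorem \ref{dich}).
\item Without unique continuation, $\ind(L)$ can be any element of $\KO(\Lambda,\Lambda_0)$ while $E^u_\lambda(0)$ and $E^s_\lambda(0)$ are complementary and independent of $\lambda$ (Theorem \ref{counter}).
\end{itemize}
We assume no compactness, reflexivity or resolvent estimates. The initial value problem may be ill-posed in both time directions, and the Fredholm index is arbitrary.

Section 2 introduces the equations and the index bundle. Section 3 states the index theorem, compares it with earlier work and proves it in four steps. Section 4 is about the existence of the index bundle, and Section 5 contains the examples.

\section{Preliminaries}
Throughout, $\Lambda$ is a compact Hausdorff space, $\Lambda_0\subset\Lambda$ is closed and possibly empty, and $1\le p<\infty$. Banach spaces are real, and intervals are closed with non-empty interior. We write $N(\cdot)$ and $R(\cdot)$ for kernel and range, and $\cB(\cdot,\cdot)$ for spaces of bounded operators.

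\subsection{First-Order Equations and Exponential Dichotomies}
A \emph{system} is a family of equations of one of the following two types. In both cases we specify a phase space $Z$ and, for each interval $I$, a Banach space $\cU(I)$ of continuous $Z$-valued functions and closed operators $L^I_\lambda$ from $\cU(I)$ to $L^p(I,X)$.

\medskip\noindent\textbf{Type (S): strong solutions.} Let $W\subset X$ be a continuous inclusion of Banach spaces and $A_\lambda(t)\in\cB(W,X)$. For compact $I$, we assume that $A$ is bounded on $\Lambda\times I$ and that $\lambda\mapsto A_\lambda(\cdot)w$ is a continuous map into $L^1(I,X)$ for each $w\in W$. Put
\[
\cU(I)=L^p(I,W)\cap W^{1,p}(I,X),\qquad Z=\{u(0):u\in\cU([0,\infty))\},
\]
where $Z$ has the quotient norm. Translations, reflections and cut-offs show that $W\subset Z$ and $\cU(I)\subset C_b(I,Z)$ continuously. We define $L^I_\lambda$ by \eqref{L} on those $u\in\cU(I)$ for which the result is in $L^p(I,X)$. For compact $I$ and fixed $u$, the map $\lambda\mapsto L^I_\lambda u$ is continuous, as one sees by approximating $u$ by step functions in $L^p(I,W)$. This type includes elliptic equations on cylinders.

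\medskip\noindent\textbf{Type (E): evolution families.} Let $\Phi_\lambda(b,a)\in\cB(X,X)$, $a\le b$, be strongly continuous in $(\lambda,a,b)$, with $\Phi_\lambda(a,a)=\id$ and $\Phi_\lambda(b,t)\Phi_\lambda(t,a)=\Phi_\lambda(b,a)$. Here $Z=X$, and $L^I_\lambda u=f$ means
\begin{equation}\label{mild}
u(t)=\Phi_\lambda(t,a)u(a)+\int_a^t\Phi_\lambda(t,r)f(r)\,dr\qquad\text{for all }a\le t\text{ in }I.
\end{equation}
By Lebesgue's differentiation theorem, $u$ determines $f$. Choose a continuous $\rho>0$ with $\rho(t)\|\Phi_\lambda(t,a)\|\le1$ for all $\lambda$ and $t-1\le a\le t$, constant if possible. Let $\cU(I)$ consist of the continuous $u$ with $\|u\|_{L^p(I,X)}+\sup_I\rho\|u\|<\infty$.

The weight is only auxiliary. If $u,f\in L^p(\R,X)$ satisfy \eqref{mild}, averaging over $a$ gives
\[
u(t)=\int_{t-1}^t\Phi_\lambda(t,r)\big(u(r)+(r-t+1)f(r)\big)\,dr.
\]
So $\rho(t)\|u(t)\|$ is at most the sum of the $L^p$-norms of $u$ and $f$ on $[t-1,t]$. The formula and this bound show that $u\in\cU(\R)$, and that a family of such pairs which is continuous in $L^p\times L^p$ is continuous in $\cU(\R)\times L^p$. Hence nothing below changes if $L^\R_\lambda$ is regarded as a closed operator in $L^p(\R,X)$.

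\medskip
For both types, we put $L_\lambda=L^\R_\lambda$ and denote the graph of $L^I_\lambda$ by $G_\lambda(I)$. A \emph{solution on $I$} is an element of $N(L^I_\lambda)$, and
\[
E^s_\lambda(t)=\{u(t):u\text{ is a solution on }[t,\infty)\},\qquad
E^u_\lambda(t)=\{u(t):u\text{ is a solution on }(-\infty,t]\}.
\]
A system is \emph{bounded} if $A$ is bounded on $\Lambda\times\R$, respectively if $\Phi_\lambda(b,a)$ is bounded for $\lambda\in\Lambda$ and $0\le b-a\le1$. We shall use three elementary properties.
\begin{enumerate}
\item[(P1)] If $t$ cuts $I$ into $I_1$ and $I_2$, restriction identifies $\cU(I)$ with the closed subspace of $\cU(I_1)\times\cU(I_2)$ on which $u_1(t)=u_2(t)$. The same holds for $G_\lambda(I)$.
\item[(P2)] For $t\in\R$ and $z\in Z$ there are pairs $(e_\lambda,h_\lambda)\in G_\lambda([t,\infty))$, continuous in $\lambda$, with $e_\lambda(t)=z$.
\item[(P3)] For a bounded system these pairs can be chosen of norm at most $C\|z\|$. Moreover, $\|u\|_{L^p(I,Z)}+\|u\|_{L^\infty(I,Z)}\le C\|u\|_{\cU(I)}$ if $I$ has length at least $1$. Here $C$ is independent of $\lambda$, $t$ and $I$.
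\end{enumerate}
For (P2), take a fixed compactly supported function with trace $z$ in type (S). In type (E), take $e_\lambda=\chi(\cdot-t)\Phi_\lambda(\cdot,t)z$, where $\chi$ is smooth, $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$.

The next definition is a parametrised form of the usual one for ill-posed equations, cf.\ \cite{SS}.

\begin{definition}\label{ED}
A bounded system has a \emph{uniform exponential dichotomy} on a half-line $I$ if there are $K,\alpha>0$ and operators $\Psi^s_\lambda(b,a),\Psi^u_\lambda(a,b)\in\cB(Z,Z)$ for $a\le b$ in $I$, strongly continuous in $\lambda$ and of norm at most $Ke^{-\alpha(b-a)}$, with the following properties.
\begin{enumerate}
\item[(D1)] For $a\le t\le b$ we have $\Psi^s_\lambda(b,t)\Psi^s_\lambda(t,a)=\Psi^s_\lambda(b,a)$ and $\Psi^u_\lambda(a,t)\Psi^u_\lambda(t,b)=\Psi^u_\lambda(a,b)$. Moreover, $P_\lambda(t):=\Psi^s_\lambda(t,t)=\id-\Psi^u_\lambda(t,t)$.
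\item[(D2)] The functions $\Psi^s_\lambda(\cdot,a)z$ and $\Psi^u_\lambda(\cdot,b)z$ are solutions on $[a,b]$, and every solution $u$ on $[a,b]$ equals $\Psi^s_\lambda(\cdot,a)u(a)+\Psi^u_\lambda(\cdot,b)u(b)$.
\item[(D3)] If $b=a+1$, these two functions are continuous in $\lambda$ and of norm at most $K\|z\|$ in $\cU([a,b])$. For $f\in L^p([a,b],X)$ there are $w_\lambda\in\cU([a,b])$, continuous in $\lambda$ and of norm at most $K\|f\|$, with $L^{[a,b]}_\lambda w_\lambda=f$.
\end{enumerate}
\end{definition}

In type (E) this is the classical notion: $\Psi^s_\lambda(b,a)=\Phi_\lambda(b,a)P_\lambda(a)$, the operator $\Psi^u_\lambda(a,b)$ inverts $\Phi_\lambda(b,a)$ between the kernels of the projections, and (D3) follows from \eqref{mild}. In type (S), (D3) expresses local maximal regularity.

\subsection{The Index Bundle in Relative $K$-Theory}
The elements of $\KO(\Lambda,\Lambda_0)$ are classes $[E,F,h]$, where $h:E\to F$ is a morphism of vector bundles that is invertible over $\Lambda_0$. The class is additive, invariant under isomorphisms and under homotopies of such morphisms, and zero if $h$ is invertible everywhere (see \cite{At,SSW}).

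A \emph{family} $(G,T)$ consists of an operator $T\in\cB(\cX,\cY)$ and closed subspaces $G_\lambda\subset\cX$, $\lambda\in\Lambda$. We write $T_\lambda=T|_{G_\lambda}$. Closed operators define a family through their graphs and the projection onto the second factor. A \emph{section} is a continuous map $x:\Lambda\to\cX$ with $x(\lambda)\in G_\lambda$. A finite-dimensional $V\subset\cY$ is \emph{transversal} if $R(T_\lambda)+V=\cY$ for all $\lambda$, and then we put $E(T,V)_\lambda=T_\lambda^{-1}(V)$. Subspaces of $\cX$ form a \emph{vector bundle} if locally they have a finite basis that depends continuously on $\lambda$.

\begin{definition}
A family is \emph{admissible} if it has a transversal space and $E(T,V)$ is a vector bundle for every transversal $V$. If in addition $T_\lambda$ is bijective for $\lambda\in\Lambda_0$, we say that its \emph{index bundle exists} and put
\[
\ind(T)=[E(T,V),\Theta(V),T]\in\KO(\Lambda,\Lambda_0).
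\]
\end{definition}

The class does not depend on $V$. Indeed, if $V\subset V'$, the epimorphism $E(T,V')\to\Theta(V'/V)$ has kernel $E(T,V)$. Splitting it makes $T$ triangular with an invertible second diagonal entry, and a linear homotopy removes the off-diagonal entry.

Thus admissibility asks only that the usual construction can be carried out. It implies that each $T_\lambda$ is Fredholm. Norm continuous Fredholm families and Fredholm morphisms of Banach bundles are admissible, and have their usual index bundle \cite{Wat}. Weaker topologies in this context go back to Segal \cite{Seg}.

If a set of continuous functionals separates the points of each fibre of a vector bundle $E$, then by compactness finitely many of them do. So if $r\in\cB(\cX,\cX')$ is injective on the fibres, then so is $\ell r$ for some $\ell\in\cB(\cX',\R^m)$. Let $q_\lambda x'$ be the element $e\in E_\lambda$ that minimises the Euclidean norm $|\ell(re-x')|$. In a local basis we see that $q_\lambda$ is linear and norm continuous in $\lambda$. Hence
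\begin{equation}\label{pi}
\pi_\lambda=q_\lambda r
\end{equation}
is a norm continuous family of projections onto $E_\lambda$.

\begin{lemma}\label{basic}
Let $(G,T)$ be a family.
\begin{enumerate}[(i)]
\item If it is admissible, every subspace $\cY_0$ with $R(T_\lambda)+\cY_0=\cY$ for all $\lambda$ contains a transversal space. In particular, every dense subspace does.
\item Let it be admissible, let $V$ be transversal, and let $\pi$ be as in \eqref{pi} for $E=E(T,V)$. Denote by $\cR_\lambda y$ the unique $x\in G_\lambda$ with $Tx-y\in V$ and $\pi_\lambda x=0$. Then $\cR_\lambda$ is uniformly bounded and strongly continuous in $\lambda$, and $\pi_\lambda+\cR_\lambda T$ is a projection onto $G_\lambda$.
\item Suppose that $V$ is finite-dimensional, that $E(T,V)$ is a vector bundle, and that for each $y\in\cY$ there is a section $x$ with $Tx-y\in V$. Then $(G,T)$ is admissible.
\end{enumerate}
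\end{lemma}
\begin{proof}
(i) Let $V$ be transversal. For $\mu\in\Lambda$ choose a finite-dimensional $V_\mu\subset\cY_0$ with $R(T_\mu)+V_\mu=\cY$. The morphism $E(T,V+V_\mu)\to\Theta((V+V_\mu)/V_\mu)$ is onto at $\mu$, hence near $\mu$. There we have $V\subset R(T_\lambda)+V_\mu$. So a finite sum of the spaces $V_\mu$ is transversal. A dense subspace qualifies because $R(T_\lambda)$ is closed and of finite codimension.

(ii) The operator $\cR_\lambda$ is bounded, as it inverts the bijection $G_\lambda\cap N(\pi_\lambda)\to\cY/V$. For fixed $y$, splitting $E(T,V+\R y)\to\Theta((V+\R y)/V)$ gives a section $x$ with $Tx-y\in V$. So $\cR_\lambda y=(\id-\pi_\lambda)x(\lambda)$ is continuous, and the Banach--Steinhaus theorem gives the uniform bound. Finally, $\cR_\lambda Tx=x-\pi_\lambda x$ for $x\in G_\lambda$.

(iii) If $V'\supset V$, a local basis of $E(T,V')$ is given by one of $E(T,V)$ together with the sections belonging to a basis of a complement of $V$ in $V'$. For any transversal $V'$, $E(T,V')$ is the kernel of the epimorphism $E(T,V+V')\to\Theta((V+V')/V')$.
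\end{proof}

\begin{lemma}\label{red}
Let $(G,(S,T))$ be a family with target $\cY_1\times\cY_2$ such that $S(G_\lambda)=\cY_1$ for all $\lambda$. If it is admissible, so is $(G\cap N(S),T)$. The converse holds if every $y\in\cY_1$ is attained by a section, i.e., $Sx\equiv y$ for some section $x$. In both cases the two families are bijective at the same parameters and have the same index bundle.
\end{lemma}
\begin{proof}
For each $\lambda$, a space $V\subset\cY_2$ and the range of the second family span $\cY_2$ if and only if $0\times V$ and the range of the first span $\cY_1\times\cY_2$. The preimages of $V$ and $0\times V$ coincide. This gives the last sentence. By Lemma \ref{basic}(i) for $\cY_0=0\times\cY_2$, it also gives the first claim.

For the converse, let $V$ and $\cR$ belong to the second family. Given $(y_1,y_2)$, take a section $x$ with $Sx\equiv y_1$. The section $x(\lambda)+\cR_\lambda(y_2-Tx(\lambda))$ is mapped into $(y_1,y_2)+0\times V$, and Lemma \ref{basic}(iii) applies.
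\end{proof}

\begin{lemma}\label{push}
Let $(G,T)$ be admissible. Let $r\in\cB(\cX,\cX')$ be injective on each $G_\lambda$, and let $T=T'r$ on each $G_\lambda$ for some $T'\in\cB(\cX',\cY)$. Then $(r(G),T')$ is admissible, is bijective at the same parameters, and has the same index bundle.
\end{lemma}
\begin{proof}
On a closed complement of $N(T_\lambda)$ in $G_\lambda$, the operator $T$ is bounded below, and hence so is $r$. Thus $r(G_\lambda)$ is closed. Moreover, $r$ maps local bases of $E(T,V)$ to local bases of $E(T',V)$.
\end{proof}

Two families with the same target are \emph{isomorphic} if there is a fibrewise linear homeomorphism between the total spaces $\{(\lambda,x):x\in G_\lambda\}$ that intertwines the operators. This also preserves admissibility and the index bundle.

\section{The Family Index Theorem}
\subsection{Index Theorem and Corollaries}
For any system, let
\[
\cL^0_\lambda:E^u_\lambda(0)\oplus E^s_\lambda(0)\to Z,\qquad (x,y)\mapsto x-y.
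\]
For $\tau>0$ and type (E), let
\[
\cL^\tau_\lambda:E^u_\lambda(-\tau)\oplus E^s_\lambda(\tau)\to X,\qquad (x,y)\mapsto\Phi_\lambda(\tau,-\tau)x-y.
\]
In type (S) there need not be a propagator. There $\cL^\tau_\lambda$ denotes the restriction of $L^{[-\tau,\tau]}_\lambda$ to the functions with $u(-\tau)\in E^u_\lambda(-\tau)$ and $u(\tau)\in E^s_\lambda(\tau)$. Our unique continuation property is the following.
\begin{enumerate}
\item[(UC)] For all $\lambda$, no non-zero $u\in N(L_\lambda)$ vanishes at $0$, and $L_\lambda^{\R_-}$, $L_\lambda^{\R_+}$ are onto.
\end{enumerate}
The second half is the adjoint of the first. For Fredholm $L_\lambda$ it holds, by Hahn--Banach, if no non-zero annihilator of $R(L_\lambda)$ vanishes on one of the half-lines $\R_\pm$.

Finally, let $M=\frac d{dt}-\operatorname{diag}(\id,-\id)$ act on functions with values in $\R^n\times\R^n$. An \emph{extension} of $L$ is a family
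\[
\widehat L_\lambda(y,u,x)=(My,\ L_\lambda u-B(\cdot)y,\ Mx-C(\cdot)u),
\]
where $B:\R\to\cB(\R^{2n},X)$ and $C:\R\to\cB(X,\R^{2n})$ are continuous, compactly supported and independent of $\lambda$. It is a system of the same type on $\R^{2n}\times X\times\R^{2n}$. In type (E), its propagator is obtained by solving the three equations successively.

\begin{theorem}\label{main}
Consider a system of type (S) or (E) for which $\ind(L)\in\KO(\Lambda,\Lambda_0)$ exists.
\begin{enumerate}[(i)]
\item For all sufficiently large $\tau$, the spaces $E^u_\lambda(-\tau)$ and $E^s_\lambda(\tau)$ are the ranges of strongly continuous families of projections on $Z$, the index bundle of $\cL^\tau$ exists, and
\[
\ind(L)=\ind(\cL^\tau)\in\KO(\Lambda,\Lambda_0).
\]
\item If (UC) holds, the same is true for $\tau=0$.
\item There is always an extension $\widehat L$, with arbitrarily small $B$ and $C$, that satisfies (UC) and $\ind(\widehat L)=\ind(L)$. Consequently, $\ind(L)=\ind(\widehat\cL^0)$.
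\end{enumerate}
\end{theorem}

\begin{corollary}\label{ode}
Consider the system of type (E) generated by a continuous map $\lambda\mapsto A_\lambda\in L^1_{\rm loc}(\R,\cB(X,X))$, or a system of type (S) with $W=X$. If $\ind(L)$ exists, then $\ind(L)=\ind(\cL^0)$. If moreover $X=\R^d$, then $E^u(0)$ and $E^s(0)$ are vector bundles and \eqref{SSW} holds.
\end{corollary}
\begin{proof}
Initial value problems are uniquely solvable in both directions, which gives the first half of (UC). By Lemma \ref{basic}(i), some transversal space consists of compactly supported functions. Hence $L_\lambda u=f$ can be solved outside a compact interval, and the two pieces can be continued to $0$. So (UC) holds. For $X=\R^d$, compute $\ind(\cL^0)$ with $V=\R^d$.
\end{proof}

\subsection{Comparison to Earlier Work}
The theorem of \cite{SSW} is contained in the case $W=X=\R^d$, $p=2$ of Corollary \ref{ode}. Indeed, under a dichotomy a solution on a half-line decays if and only if it is square integrable. We count the norm continuity of $L$, which \cite{SSW} uses to define $\ind(L)$, among its hypotheses; see Section \ref{finite}. The formulas of \cite{Pej,HP} follow from \eqref{SSW}, as shown in \cite[\S3.3]{SSW}.

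For a single operator, the relation between the Fredholm property and dichotomies is due to Palmer \cite{Pal} and Ben-Artzi and Gohberg \cite{BG}. Abbondandolo and Majer \cite{AM} identified the Fredholm index with that of the pair $(E^s,E^u)$ for bounded asymptotically hyperbolic coefficients in Hilbert spaces. Evolution families were treated by Latushkin and Tomilov \cite{LT} and by Latushkin, Pogan and Schnaubelt \cite{LPS}, and we claim nothing new for a single bounded system of type (E). The dichotomy theorems for ill-posed equations in \cite{SS,LP} assume a special structure of the coefficients and uniqueness properties. Theorem \ref{dich} needs neither.

For families, the closest infinite-dimensional results that we know concern Hilbert spaces and norm or gap continuous families. They are Nicolaescu's splitting formulas \cite{Nic}, Waterstraat's spectral flow formula for Hamiltonian systems \cite{Wat2}, and Prokhorova's index formula for Fredholm extensions \cite{Pro}. Like these results, Theorem \ref{main} is related to Bojarski's description of an index by a pair of Cauchy data spaces (see \cite{BW}).

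\subsection{Proof of the Index Theorem}
We cut the line into pieces and eliminate the resulting equations in two different orders.

\subsubsection*{Step I: From $L$ to $\widetilde L$}
For $\tau>0$ let
\[
\widetilde G_\lambda=G_\lambda((-\infty,-\tau])\times G_\lambda([-\tau,\tau])\times G_\lambda([\tau,\infty)),
\]
with elements $(u^-,f^-;u^0,f^0;u^+,f^+)$. On it we consider $\widetilde L=(F,f^0,J)$, where
\[
F=(f^-,f^+),\qquad J=\big(u^-(-\tau)-u^0(-\tau),\ u^0(\tau)-u^+(\tau)\big).
\]
For $\tau=0$ we omit the middle factor and put $J=u^-(0)-u^+(0)$. The pairs in (P2), extended by zero to the left, show that every value of $J$ is attained by a section. By (P1), the family on $\widetilde G\cap N(J)$ is isomorphic to $L$. By Lemma \ref{red}, $L$ is admissible if and only if $\widetilde L$ is, and $\ind(L)=\ind(\widetilde L)$.

\subsubsection*{Step II: $\ind(\widetilde L)=\ind(\cQ)$}
By Lemma \ref{basic}(i), $L$ has a transversal space $V\subset C_c(\R,X)$. Restriction to a large interval is injective on any given fibre of $E(L,V)$, and then on nearby fibres. Hence there is $\tau_0>0$ such that
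\begin{equation}\label{tau0}
\begin{gathered}
\text{all elements of $V$ are supported in $[-\tau_0,\tau_0]$, and}\\
\text{restriction to $[-\tau_0,\tau_0]$ is injective on each $E(L,V)_\lambda$.}
\end{gathered}
\end{equation}
For $\tau\ge\tau_0$ and all $\lambda$, it follows that
\begin{enumerate}[(a)]
\item $F$ is onto on $\widetilde G_\lambda$;
\item a solution on $[\tau,\infty)$ or $(-\infty,-\tau]$ that vanishes at the endpoint is zero.
\end{enumerate}
For (a), solve $L_\lambda u=f$ modulo $V$ and restrict. For (b), extend the solution by zero to an element of $N(L_\lambda)$. If (UC) holds, then (a) and (b) are also true for $\tau=0$.

By (a) and Lemma \ref{red}, we may replace $\widetilde L$ by $(f^0,J)$ on $\widetilde G\cap N(F)$. By (b) and Lemma \ref{push}, we may then replace $u^\pm$ by $u^\pm(\pm\tau)$. For $\tau=0$ the resulting family is $\cL^0$. For $\tau>0$ it is
\[
\cQ(x;u,f;y)=\big(f,\ x-u(-\tau),\ u(\tau)-y\big)\quad\text{on}\quad E^u_\lambda(-\tau)\times G_\lambda([-\tau,\tau])\times E^s_\lambda(\tau).
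\]
In both cases its index bundle exists and equals $\ind(L)$. Lemma \ref{basic}(ii) gives strongly continuous projections onto its domains. Compressing them to the first and last factor yields such projections onto $E^u_\lambda(-\tau)$ and $E^s_\lambda(\tau)$. In particular, (ii) is proved.

\subsubsection*{Step III: $\ind(\cQ)=\ind(\cL^\tau)$}
In type (S), every value of the last two components of $\cQ$ is attained by a section: take $x=y=0$ and a fixed $u$ with the required boundary values. The family on the kernel of these two components is isomorphic to $\cL^\tau$.

In type (E), every value of the first two components is attained by a section: take $x=y=0$ and solve the initial value problem by \eqref{mild}. Their kernel consists of the elements $(x;\Phi_\lambda(\cdot,-\tau)x,0;y)$, and the family on it is again isomorphic to $\cL^\tau$.

By Lemma \ref{red}, $\cQ$ is admissible if and only if $\cL^\tau$ is, and their index bundles agree. This proves (i).

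\subsubsection*{Step IV: The extension}
The operator $M$ is invertible on the line. So for any extension, every value of the first and third components of $\widehat L$ is attained by a constant section with $u=0$. On the kernel of these components we have $y=0$ and $x=M^{-1}Cu$, and the remaining family is isomorphic to $L$. Thus $\ind(\widehat L)$ exists and equals $\ind(L)$ by Lemma \ref{red}.

Let $v_1,\dots,v_n$ span the space $V$ of Step II. Choose $c=(c_1,\dots,c_n)$ with $c_i\in C_c(\R,X^*)$ such that $(u,f)\mapsto\int_\R c(t)u(t)\,dt$ is injective on all fibres of $E(L,V)$. We can use the same $n$ by adding zeros. For $\varepsilon>0$ put
\[
B(t)(a,b)=\varepsilon\sum_i(e^{-t}a_i+e^tb_i)v_i(t),\qquad C(t)=\varepsilon\big(e^tc(t),e^{-t}c(t)\big).
\]
An element of $N(\widehat L_\lambda)$ has the form $(0,u,x)$ with $u\in N(L_\lambda)$ and $x=M^{-1}Cu$. Then
\[
x(0)=\varepsilon\Big(-\int_0^\infty cu\,dt,\ \int_{-\infty}^0cu\,dt\Big),
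\]
so $x(0)=0$ implies $u=0$ and $x=0$.

Now let $(g,f,h)$ be a right-hand side on $\R_+$, and solve $My=g$. By transversality there are $u$ and $b$ with $L^{\R_+}_\lambda u=f+By+\varepsilon\sum b_iv_i$. After adding $(0,e^{-t}b)$ to $y$, the first two equations hold. Then we solve $Mx=h+Cu$. On $\R_-$ we use $(e^ta,0)$ instead. So $\widehat L$ satisfies (UC), which completes the proof.\qed

\section{Existence of the Index Bundle}
\subsection{The Dichotomy Theorem and Corollaries}
\begin{theorem}\label{dich}
For a bounded system of type (S) or (E), the following are equivalent.
\begin{enumerate}[(i)]
\item $L$ is admissible.
\item For some $\tau>0$ there are uniform exponential dichotomies on $(-\infty,-\tau]$ and $[\tau,\infty)$, and $\cL^\tau$ is admissible.
\end{enumerate}
In this case $L_\lambda$ and $\cL^\tau_\lambda$ are bijective for the same $\lambda$. Whenever these dichotomies exist, $E^u_\lambda(-\tau)=N(P_\lambda(-\tau))$ and $E^s_\lambda(\tau)=R(P_\lambda(\tau))$.
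\end{theorem}

In finite dimensions, only the constants matter.

\begin{corollary}\label{matrix}
Let $\lambda\mapsto A_\lambda\in L^1_{\rm loc}(\R,\R^{d\times d})$ be continuous with $\sup_{\lambda,t}\int_t^{t+1}|A_\lambda|<\infty$. Then $L$ is admissible if and only if the equations $\dot u=A_\lambda(t)u$ have classical exponential dichotomies on $\R_+$ and $\R_-$ with constants $K,\alpha$ that are independent of $\lambda$.
\end{corollary}
\begin{proof}
The transition matrices and their inverses are bounded on compact sets. So the dichotomies from Theorem \ref{dich} extend to $\R_\pm$ with uniform constants.

For the converse we have to choose the projections continuously. The pairs $(\lambda,P)$ such that $P$ is the projection at $0$ of a dichotomy on $\R_+$ with constants $K,\alpha$ form a compact set. Its projection onto $\Lambda$ is therefore a quotient map. The orthogonal projection $Q_\lambda$ onto $R(P)=E^s_\lambda(0)$ is continuous on this set, hence on $\Lambda$. Since $Q_\lambda-P=P(Q_\lambda-P)(\id-P)$,
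\[
\|\Phi_\lambda(b,0)(Q_\lambda-P)\Phi_\lambda(a,0)^{-1}\|\le K^2(1+K)e^{-\alpha(a+b)},\qquad a,b\ge0.
\]
So $Q_\lambda$ defines a uniform exponential dichotomy. For $\R_-$, reverse time. Now $\cL^\tau$ is a morphism of vector bundles and thus admissible.
\end{proof}

The next corollary is designed for parabolic equations on bounded domains and for retarded equations. It needs no backward uniqueness. The morphism in it is the node operator of \cite{LT}.

\begin{corollary}
Consider a bounded system of type (E). Suppose that for some $\delta>0$ and each $t$ the set $\{\Phi_\lambda(t,t-\delta)x:\lambda\in\Lambda,\|x\|\le1\}$ is relatively compact. Then $L$ is admissible if and only if there are uniform exponential dichotomies near $\pm\infty$. In this case the spaces $U^\pm_\lambda=N(P_\lambda(\pm\tau))$ form vector bundles for large $\tau$. If also $L$ is bijective over $\Lambda_0$, then
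\[
\ind(L)=\big[U^-,\ U^+,\ (\id-P(\tau))\Phi(\tau,-\tau)\big]\in\KO(\Lambda,\Lambda_0).
\]
\end{corollary}
\begin{proof}
Assume that the dichotomies exist. For $t=\pm\tau$ with $\tau$ large, the projections $Q_\lambda=\id-P_\lambda(t)=\Phi_\lambda(t,t-\delta)\Psi^u_\lambda(t-\delta,t)$ map the unit ball into a fixed compact set. So they have finite rank, and $Q_\lambda\to Q_\mu$ uniformly on that set as $\lambda\to\mu$. For $\lambda$ near $\mu$, each of $Q_\lambda,Q_\mu$ is therefore injective on the range of the other. Hence $U^\pm$ are vector bundles.

Now let $t=\tau$ and $\Phi=\Phi(\tau,-\tau)$. Choose a finite-dimensional $V\subset X$ such that $Q:\Theta(V)\to U^+$ is onto, with kernel $U'$ and right inverse $\sigma$. The solutions of $\cL^\tau(x,y)=v\in V$ are given by $x\in U^-$, $v\in\sigma Q\Phi x+U'$ and $y=\Phi x-v$. Thus $E(\cL^\tau,V)\cong U^-\oplus U'$, and $\cL^\tau$ acts on it as $Q\Phi\oplus\id$. For $z\in X$, the section $(0,\sigma Qz-z)$ is mapped into $z+V$. So $\cL^\tau$ is admissible by Lemma \ref{basic}(iii), and Theorems \ref{dich} and \ref{main} give the claims.
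\end{proof}

\subsection{Proof of Theorem \ref{dich}}
\subsubsection*{(i) implies (ii)}
Theorem \ref{main} for $\Lambda_0=\emptyset$ shows that $\cL^\tau$ is admissible for large $\tau$. We construct the dichotomies by a variant of Perron's method. Take $V$ and $\tau_0$ as in \eqref{tau0}, and let $r$ be the restriction to $[-\tau_0,\tau_0]$. Let $\pi_\lambda=q_\lambda r$ and $\cR_\lambda$ be as in \eqref{pi} and Lemma \ref{basic}.

Let $I$ be $(-\infty,-\tau_0]$ or $[\tau_0,\infty)$, and let $t\in I$. Exactly one of $(-\infty,t]$ and $[t,\infty)$ contains $[-\tau_0,\tau_0]$. On that interval we impose the conditions $f\in V$ and $q_\lambda r(u,f)=0$, and on the other one $f=0$. This defines subspaces
\[
\cM^u_\lambda(t)\subset G_\lambda((-\infty,t]),\qquad \cM^s_\lambda(t)\subset G_\lambda([t,\infty)),
\]
whose elements we identify with their first components. We claim that for each $z\in Z$ there are unique $u^-\in\cM^u_\lambda(t)$ and $u^+\in\cM^s_\lambda(t)$ with $u^+(t)-u^-(t)=z$.

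If $z=0$, the two pieces form an element of $E(L,V)_\lambda\cap N(\pi_\lambda)=0$, which shows uniqueness. For existence, extend $k_\lambda=(e_\lambda,h_\lambda)$ from (P2) by zero to $(-\infty,t]$, and take the two pieces of
\[
k_\lambda-\cR_\lambda h_\lambda-q_\lambda rk_\lambda .
\]
This pair has jump $z$, its second component lies in $V$, and it is annihilated by $q_\lambda r$. So the claim holds. The formula, (P3) and Lemma \ref{basic}(ii) also show that $u^\pm$ are continuous in $\lambda$ and that
\begin{equation}\label{bound}
\|u^-\|_{\cU}+\|u^+\|_{\cU}\le C\|z\|\qquad\text{uniformly in $\lambda$ and $t$.}
\end{equation}

Put $\Psi^s_\lambda(\cdot,t)z=u^+$ and $\Psi^u_\lambda(\cdot,t)z=-u^-$. These are solutions inside $I$, where the elements of $V$ vanish. By uniqueness, each $u\in\cM^s_\lambda(t)$ equals $\Psi^s_\lambda(\cdot,t)u(t)$. For $a\le b$ in $I$, an element of $G_\lambda([a,\infty))$ with $f=0$ on $[a,b]$ lies in $\cM^s_\lambda(a)$ if and only if its restriction lies in $\cM^s_\lambda(b)$. The corresponding statements hold for $\cM^u$, and (D1) follows.

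Let $u$ be a solution on $[a,b]\subset I$ and put $w=u-\Psi^s_\lambda(\cdot,a)u(a)-\Psi^u_\lambda(\cdot,b)u(b)$. Then $w(a)$ is the value at $a$ of an element of $\cM^u_\lambda(a)$, and $w(b)$ is the value at $b$ of an element of $\cM^s_\lambda(b)$. Gluing the three pieces gives an element of $E(L,V)_\lambda\cap N(\pi_\lambda)$. So $w=0$, which is (D2). Property (D3) follows from \eqref{bound}, with $w_\lambda$ obtained by restricting $\cR_\lambda f$, where $f$ is extended by zero.

The decay follows by Datko's argument. Let $u=\Psi^s_\lambda(\cdot,a)z$. By \eqref{bound} and (P3), there is a uniform $C_1$ such that $\|u(b)\|\le C_1\|u(t)\|$ for $a\le t\le b$ and $\|u\|_{L^p([a,b],Z)}\le C_1\|z\|$. Integrating over $t$ gives
\[
\|\Psi^s_\lambda(b,a)\|\le C_1^2(b-a)^{-1/p}.
\]
These operators are also uniformly bounded, so (D1) yields a uniform exponential estimate. The argument for $\Psi^u$ is the same.

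\subsubsection*{(ii) implies (i)}
Let $I$ be one of the two half-lines. Divide it into unit intervals $I_k$, with interior nodes $t_n$, both numbered starting from the endpoint of $I$. The norm of $\cU(I)$ is dominated by the $\ell^p$-norm of the norms in $\cU(I_k)$.

A solution $u$ on $[\tau,\infty)$ is bounded in $Z$ by (P3). Letting $b\to\infty$ in (D2) gives $u=\Psi^s_\lambda(\cdot,\tau)u(\tau)$. Conversely, by (D1), (D3) and the decay, $(\lambda,z)\mapsto\Psi^s_\lambda(\cdot,\tau)z$ is a continuous map into $\cU([\tau,\infty))$. The same applies to $\Psi^u$ on $(-\infty,-\tau]$. This proves the last sentence of the theorem. It also shows that the family $(f^0,J)$ on $\widetilde G\cap N(F)$ is isomorphic to $\cQ$, which is admissible by Step III. By Lemma \ref{red} and Step I, it remains to show that every value of $F$ is attained by a section. The statement on bijectivity then follows from the same chain of reductions.

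Let $f\in L^p(I,X)$. Choose $w_\lambda$ on each $I_k$ by (D3), and let $j_{n,\lambda}=w_\lambda(t_n+)-w_\lambda(t_n-)$. These jumps are continuous in $\lambda$ and dominated by an $\ell^p$-sequence $(d_n)$ that does not depend on $\lambda$. Put
\[
u_\lambda(t)=w_\lambda(t)-\sum_{t_n<t}\Psi^s_\lambda(t,t_n)j_{n,\lambda}+\sum_{t_n>t}\Psi^u_\lambda(t,t_n)j_{n,\lambda}
\]
between the nodes. In $\cU(I_k)$, the $n$-th term is continuous in $\lambda$ and has norm at most $Ce^{-\alpha|k-n|}d_n$. So the series converge uniformly in $\lambda$. By Young's inequality, the norms $\|u_\lambda\|_{\cU(I_k)}$ are dominated by a fixed $\ell^p$-sequence. The jumps cancel because $\Psi^s_\lambda(t,t)+\Psi^u_\lambda(t,t)=\id$. Hence $(u_\lambda,f)$ is a section of $G(I)$, as required.\qed

\section{Examples}
\subsection{Systems in Finite Dimensions}\label{finite}
Our results go beyond \cite{SSW} already in $\R^d$. Following \cite[\S4]{SSW}, let $B_\lambda,C_\lambda$ be continuous families of invertible symmetric matrices. For a continuous $\omega:\Lambda\to\R$, put
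\[
A_\lambda(t)=-\big(2+\sin(\omega(\lambda)t)\big)\begin{cases}B_\lambda,&t<0,\\ C_\lambda,&t\ge0.\end{cases}
\]
The family $L$ is not norm continuous unless $\omega$ is locally constant. However, the spectral projections define dichotomies with uniform constants, so $L$ is admissible by Corollary \ref{matrix}. The space $E^u(0)$ is the negative spectral bundle of $B$, and $E^s(0)$ is the positive one of $C$. Formula \eqref{SSW} holds if they are complementary over $\Lambda_0$.

For unbounded coefficients, the index bundle can exist without any dichotomy. Let $w\ge1$ be smooth and unbounded on both half-lines, with $w(n)=1$ for all integers $n$ and $\sup_n\int_n^{n+1}w^p<\infty$. The scalar coefficient $-1+\dot w/w$ has the propagator $\Phi(b,a)=e^{a-b}w(b)/w(a)$. The operator $L$ is bijective, with
\[
L^{-1}f(t)=w(t)\int_{-\infty}^te^{a-t}w(a)^{-1}f(a)\,da,
\]
because the suprema of the integral over the intervals $[n,n+1]$ form an $\ell^p$-sequence. The values of $\Phi$ at integers force $P=1$ in any dichotomy on a half-line. This is impossible, as $\Phi(t,n)$ is unbounded for $t\in[n,n+1]$. Adding this equation to the previous example preserves the index bundle and destroys both dichotomies.

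Finally, dichotomies for each single $\lambda$ do not suffice. Let $\beta\in C_c^\infty((0,\infty))$ equal $1$ on $[1,2]$, and put $A_\lambda(t)=-1+2\beta(\lambda t)$ for $\lambda\in[0,1]$. This is jointly continuous, and each equation has a dichotomy on $\R$ with $P=1$. Since $\Phi_\lambda(2/\lambda,1/\lambda)=e^{1/\lambda}$, the family is not admissible by Corollary \ref{matrix}.

\subsection{Failure of the Formula at Time $0$}
We first compute the error term when both sides are defined in the classical sense. Consider a bounded system of type (S) such that $L$ is a norm continuous Fredholm family that is bijective over $\Lambda_0$. Suppose that $E^u_\lambda(0)$ and $E^s_\lambda(0)$ are the ranges of norm continuous projections $P^u_\lambda$ and $P^s_\lambda$. Put
\[
\Gamma^s_\lambda:\cU(\R_+)\to L^p(\R_+,X)\oplus E^s_\lambda(0),\qquad u\mapsto(L^{\R_+}_\lambda u,P^s_\lambda u(0)),
\]
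and define $\Gamma^u_\lambda$ in the same way on $\R_-$.

\begin{proposition}
Under these assumptions, $\ind(L)=\ind(\cL^0)+\ind(\Gamma^u)+\ind(\Gamma^s)$.
\end{proposition}
\begin{proof}
The kernel of $\Gamma^s_\lambda$ consists of the solutions that vanish at $0$, and so embeds in $N(L_\lambda)$. Its cokernel is that of $L^{\R_+}_\lambda$, which is a quotient of the cokernel of $L_\lambda$. Hence $\Gamma^s$ is Fredholm and bijective over $\Lambda_0$, and likewise $\Gamma^u$.

In Step I with $\tau=0$, the map $J'=P^uu^-(0)-P^su^+(0)$ agrees with $J$ on $N(F)$. So the dimensions of the kernel and cokernel of $(F,(1-\theta)J+\theta J')$ do not depend on $\theta\in[0,1]$. Moreover, $(F,J')=(\id\oplus\cL^0)\circ(\Gamma^u\oplus\Gamma^s)$, so that $\cL^0$ is also Fredholm and bijective over $\Lambda_0$. The claim follows, as the index bundle of Fredholm morphisms is homotopy invariant and additive under direct sums and compositions \cite{Wat}.
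\end{proof}

The error term can be arbitrary, even for asymptotically hyperbolic systems.

\begin{theorem}\label{counter}
For every $\xi\in\KO(\Lambda,\Lambda_0)$ there is a system of type (S), with $p=2$ and a compact dense inclusion $W\subset X$ of Hilbert spaces, such that
\begin{enumerate}[(i)]
\item $A:\Lambda\times\R\to\cB(W,X)$ is norm continuous, and on each of $(-\infty,1]$ and $[4,\infty)$ it is self-adjoint, invertible and independent of $t$;
\item $E^u_\lambda(0)$ and $E^s_\lambda(0)$ are independent of $\lambda$ and complementary in $Z$, so that $\ind(\cL^0)=0$;
\item $\ind(L)=\xi$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{A solution that vanishes in finite time.} As in the counterexamples to unique continuation of Pli\'s and Miller (see \cite{Mil}), we pass a solution to higher and higher modes. Let $H$ have the orthonormal basis $(e_n)_{n\ge n_0}$, and put $Se_n=n^4e_n$ and $t_n=1-n_0/n$. On $[t_n,t_{n+1}]$, let the unit vector $e(t)$ rotate smoothly from $e_n$ to $e_{n+1}$ in their span. We take it constant near the endpoints, with $|\dot e|\le2/(t_{n+1}-t_n)$. Put
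\[
\mu=\langle Se,e\rangle,\qquad w=\mu e-Se-\dot e,\qquad S(t)=S+\langle\cdot,e\rangle w+\langle\cdot,w\rangle e,
\]
and $S(t)=S$ for $t\notin[0,1)$. On $[t_n,t_{n+1}]$ we have $|w|\le Cn^3$ and $\|(S(t)-S)S^{-1}\|\le2C/n$, with an absolute constant $C$. So $S(\cdot)$ is norm continuous in $\cB(\mathcal D(S),H)$. We fix $n_0$ so large that $2C/n_0\le\frac12$.

As $w\perp e$, we have $S(t)e=\mu e-\dot e$. Hence $\phi(t)=\exp(-\int_0^t\mu)\,e(t)$ solves $\dot\phi=-S(t)\phi$ with $\phi(0)=e_{n_0}$. The integral of $\mu$ over each $[t_n,t_{n+1}]$ is at least $1$, so $|S\phi|+|\dot\phi|=O(n^4e^{-n})$ there. Thus $\phi$ extends by zero to a solution on $[0,\infty)$.

We need the following fact about $\dot u+S(c\pm t)u=f$, where $c\in\R$ and $f\in L^2$. On an interval with a finite left endpoint, it has a unique solution in $\cU$ for every initial value in the trace space $\mathcal D(S^{1/2})$. On an interval that is unbounded to the left, it has a unique solution in $\cU$. For the constant coefficient $S$ this follows by expansion in the basis, with $\|Su\|_{L^2}\le\|f\|_{L^2}$ if the initial value is zero or absent. A Neumann series gives the general case. We also use this fact with time reversed.

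\emph{Two model operators.} Let $S'$ be the restriction of $S$ to $H'=e_{n_0}^\perp$, and let $X_0=H'\oplus\R\oplus H'$. We identify the first two summands with $H$ for $t\le2$, and the last two for $t\ge3$. Put
\[
A(t)=\begin{cases}S(2-t)\oplus(-S'),&t\le2,\\ S'\oplus n_0^4(5-2t)\oplus(-S'),&2\le t\le3,\\ S'\oplus(-S(t-3)),&t\ge3,\end{cases}
\qquad
\psi(t)=\begin{cases}(\phi(2-t),0),&t\le2,\\ (0,e^{n_0^4(t-2)(3-t)},0),&2\le t\le3,\\ (0,\phi(t-3)),&t\ge3.\end{cases}
\]
Then $\dot\psi=A\psi$, and $\psi$ is supported in $[1,4]$.

The operator $D=\frac d{dt}-A$ is onto with kernel $\R\psi$. Indeed, $Du=f$ determines $u_1$ on $[2,\infty)$ and $u_3$ on $(-\infty,3]$. Any choice of $u_2(2)$ determines $u_2$ on $[2,3]$, and then $(u_1,u_2)$ on $(-\infty,2]$ and $(u_2,u_3)$ on $[3,\infty)$.

The operator $D'=\frac d{dt}+A$ is injective with range $\psi^\perp$. Here $D'v=f$ determines $(v_1,v_2)$ on $(-\infty,2]$ and $(v_2,v_3)$ on $[3,\infty)$, and then $v_1$ and $v_3$ everywhere. What remains is a scalar equation on $[2,3]$ with both boundary values prescribed, which is one linear condition on $f$. Integration by parts shows that it is $f\perp\psi$.

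\emph{The family.} Write $\xi=[E,\Theta(\R^m),h]$, where $E_\lambda$ is the range of a continuous family of orthogonal projections $Q_\lambda$ on $\R^k$. Extend $h_\lambda$ by zero on $E_\lambda^\perp$. Choose a continuous $\beta\ge0$, $\beta\ne0$, with support in $(2,3)$. On $X=(X_0\otimes\R^k)\oplus(X_0\otimes\R^m)$ define
\[
L_\lambda(u,v)=\Big(\dot u-\big(A(t)\otimes Q_\lambda+A(0)\otimes(\id-Q_\lambda)\big)u,\ \ D'v+\beta\cdot(0,h_\lambda u_2,0)\Big),
\]
and let $W$ be the common domain of the coefficients. Then (i) holds.

The first component is onto with kernel $\psi\otimes E_\lambda$. Since $\int\beta|\psi|^2>0$, the function $\beta\psi$ spans a complement of $R(D')$. Thus $V=0\times(\beta\psi\otimes\R^m)$ is transversal, and $L_\lambda^{-1}(V)=(\psi\otimes E_\lambda)\times0$. In particular, $L$ is a norm continuous Fredholm family. As $L_\lambda(\psi\otimes\eta,0)=(0,\beta\psi\otimes h_\lambda\eta)$ for $\eta\in E_\lambda$, we obtain (iii).

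For $t\le1$ the coefficient is a fixed invertible self-adjoint operator. Let $Z=Z^+\oplus Z^-$ be its spectral splitting, so that $E^u_\lambda(0)=Z^+$. The space $Z^-$ is given by $u_1=u_2=0$ and $v_3=0$. It remains to show that $E^s_\lambda(0)=Z^-$.

Let $(u,v)$ be a solution on $\R_+$. Then $u_1=0$ on $[2,\infty)$, and $(\id-Q_\lambda)$ annihilates $(u_1,u_2)$. Hence $(u_1,u_2)(t)=\phi(2-t)\otimes u_2(2)$ on $[0,2]$, and this vanishes at $0$. Also $(v_2,v_3)=0$ on $[3,\infty)$, so $v_3=0$ on $\R_+$. Thus $E^s_\lambda(0)\subset Z^-$.

Conversely, take an initial value in $Z^-$. We solve for $u$ forward in time, with $u_1=0$ throughout and $u_2=0$ on $[0,3]$. Then the coupling term vanishes. Next we solve for $(v_1,v_2)$ on $[0,2]$, with $v_3=0$. There $\langle v,\psi\rangle\in\R^m$ is constant, so $v_2(2)=\langle v(0),\psi(0)\rangle=0$. Hence $v$ continues to a solution on $\R_+$ with $v_2=v_3=0$ on $[2,\infty)$. This proves (ii).
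\end{proof}

\end{document}
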